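\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\ds}{{\mathcal D}}
\newcommand{\ms}{{\mathcal M}}
\newcommand{\rs}{{\mathcal R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Lip}{Lip}

\title[A sharp stability criterion for Neumann problems]
{A sharp stability criterion for Neumann problems on fractured domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

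\begin{document}
\begin{abstract}
We prove a stability theorem for Neumann problems on domains with varying
fractures, for all $N\ge2$ and $1<p<\infty$. The fractures need not be
surfaces. We only ask that a ball of radius $r$ can follow any path in the
domain up to an error $\omega(r)$. Convergence of the volumes then guarantees
stability exactly when $\int_0 (r/\omega(r))^{N-1}\,dr/r$ diverges. We also
characterize stability for arbitrary compact fractures.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subseteq\R^N$, $N\ge2$, be bounded and open, and let $K_n$ be nonempty
compact sets converging to a compact set $K$ in the Hausdorff metric. For
$1<p<\infty$ and $f\in L^{p'}(\Om)$, let $u_n$ be the weak solution of
\begin{equation}\label{pb}
\begin{cases}
-\Delta_pu_n+|u_n|^{p-2}u_n=f&\text{in }\Om\setminus K_n,\\
\partial u_n/\partial\nu=0&\text{on }\partial(\Om\setminus K_n).
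\end{cases}
\end{equation}
These problems are called stable if, for every $f$, the functions $u_n$ and
their gradients, extended by zero, converge in $L^p(\Om)$ to the solution in
$\Om\setminus K$ and its gradient. The question is essentially whether
$W^{1,p}(\Om\setminus K_n)$ converges to $W^{1,p}(\Om\setminus K)$ in the sense
of Mosco. The choice $f=1$ shows that a necessary condition is
\begin{equation}\label{vol}
|\Om\setminus K_n|\to|\Om\setminus K|.
\end{equation}

In the plane, when the complements of the domains have a bounded number of
components, \eqref{vol} is also sufficient. After the work of Chambolle and
Doveri \cite{ChD}, this was shown by Bucur and Varchon \cite{BV} for $p=2$, and
by Dal Maso, Ebobisse and Ponsiglione \cite{DEP} for $1<p\le2$.

For $N\ge3$ even connected fractures can act as sieves \cite{Mu,Co}. Results
based on extension operators \cite{Che,LM,HRT} allow rough boundaries, but not
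cracks. Giacomini \cite{G} treated cracks for $1<p\le2$ under his
$C$-condition: uniformly bi-Lipschitz charts send $K_n$ into a hyperplane, and
the images satisfy a uniform cone condition there. Menegatti and Rondi
\cite{MR} and Fornoni and Rondi \cite{FR} allowed a bounded number of Lipschitz
hypersurfaces, glued along sets of dimension $N-2$. To our knowledge \cite{FR}
is the most general result for cracks. It also requires $p\le2$, and it
describes the case $p>2$ as largely open.

Here we replace the charts by a condition on the passages left open by the
fractures. A \emph{gauge} is a homeomorphism $\omega$ of $[0,\infty)$ with
$\omega(r)\ge r$. Given a compact set $H$ and a curve $\gamma$, an
\emph{$(r,s)$-bypass of $\gamma$ around $H$} is a curve $\beta$ with the same
endpoints as $\gamma$ such that
\[
\dist(z,H)\ge r\quad\text{and}\quad\dist(z,\gamma)\le s
\qquad\text{for all }z\in\beta .
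\]

\begin{definition}\label{cond}
The sequence $(K_n)$ satisfies the \emph{$\omega$-condition} in an open set $U$
if for every compact $F\subseteq U\setminus K$ there is $r_F>0$ with the
following property. For each $r\in(0,r_F)$ and all large $n$ (depending on $F$
and $r$), every curve in $U\setminus K_n$ with endpoints in $F$ has an
$(r,\omega(r))$-bypass around $K_n$. The set $K$ satisfies the
$\omega$-condition if the constant sequence $K_n=K$ does.
\end{definition}

Our main result, Theorem \ref{thmain}, says that \eqref{vol} is equivalent to
Mosco convergence if the $\omega$-condition holds locally outside a compact set
$S\supseteq K\cap\partial\Om$ of zero $p$-capacity, and
\begin{equation}\label{dini}
\int_0^1\Big(\frac r{\omega(r)}\Big)^{N-1}\frac{dr}r=+\infty .
\end{equation}
For \emph{every} gauge violating \eqref{dini}, the statement fails for
\emph{every} $p$. For instance, $\omega(r)\sim r|\log r|^\alpha$ is allowed
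exactly when $\alpha\le1/(N-1)$.

The hypersurfaces of \cite{G,MR,FR} correspond to a linear gauge and
$\hs^{N-2}(S)<\infty$; the restriction $p\le2$ comes only from $S$. A linear
gauge also covers, with no exceptional points inside $\Om$, all uniformly
linearly locally contractible fractures. These may branch, and may be fractal
at every point.

An individual sequence may be stable without satisfying the $\omega$-condition,
so we also give two necessary and sufficient conditions. Theorem \ref{thlimit}
assumes the $\omega$-condition only for the limit $K$. Theorem \ref{thgeneral}
has no geometric hypothesis.

Several tools come from the theory of removable sets. Replacing a curve by a
nearby chain of Whitney balls is a method of Jones and Smirnov \cite{JS} and
Ntalampekos \cite{Nt}; see \cite{KRZ} for a related density theorem. The
duality argument with the maximal function is that of \cite{Bo}. Integrals like
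\eqref{dini} occur in the study of porous sets \cite{Ni}. Lemma \ref{borsuk} is
in the spirit of V\"ais\"al\"a's metric duality \cite{Va}. Theorem
\ref{thgeneral} is modelled on the description of removable sets by condenser
capacities \cite{He,VG,Ko}. Conductances are used in a similar way for the
Mosco convergence of quadratic forms on carpets in \cite{SC}.

Section \ref{prel} fixes the notation. Section \ref{aux} contains the estimates
and some ways of checking the $\omega$-condition. The stability theorems are
proved in Section \ref{main}, and the counterexamples are given in Section
\ref{examples}.

\section{Notation and preliminaries}\label{prel}

We write $d=\dist(\cdot,K)$ and $d_n=\dist(\cdot,K_n)$, so that $d_n\to d$
uniformly. If $B$ is a ball, $\lambda B$ is the concentric ball with $\lambda$
times the radius, and $u_B$ is the mean of $u$ on $B$. The centred
Hardy--Littlewood maximal operator is $\ms$. Curves are continuous maps on
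compact intervals, and integrals along rectifiable curves are taken with
respect to arc length.

\medskip\noindent{\it Mosco convergence.}
Extending $(u,\nabla u)$ by zero, we regard $Y_n=W^{1,p}(\Om\setminus K_n)$ and
$Y=W^{1,p}(\Om\setminus K)$ as closed subspaces of $L^p(\Om;\R^{N+1})$. Let
$Y'$ be the set of weak limits of sequences $u_k\in Y_{n_k}$, $n_k\to\infty$.
Let $Y''$ be the set of elements whose distance from $Y_n$ tends to $0$. It is
a closed subspace, hence weakly closed. Mosco convergence $Y_n\to Y$ means
$Y'\subseteq Y\subseteq Y''$. It implies the stability of \eqref{pb}, and the
converse holds when $K_n\subseteq\overline\Om$ \cite[Section 2.1]{FR}.

Since $|K_n\setminus K|\to0$, condition \eqref{vol} is equivalent to
$|(\Om\cap K)\setminus K_n|\to0$. Moreover,
\begin{equation}\label{weak}
Y'\subseteq Y\quad\Longleftrightarrow\quad\eqref{vol}.
\end{equation}
Indeed, an element of $Y'$ has the form $(v,\nabla v)$ in $\Om\setminus K$, and
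under \eqref{vol} it vanishes a.e.\ on $K$ by H\"older's inequality. For the
converse, consider the weak limits of the functions $1\in Y_n$.

\medskip\noindent{\it Capacities.}
A compact set $S$ is \emph{$p$-null} if there are functions of arbitrarily
small norm in $W^{1,p}(\R^N)$ which are at least $1$ near $S$. They can be
chosen smooth, with values in $[0,1]$. The empty set is $p$-null. If $p\le N$,
so is every compact $S$ with $\hs^{N-p}(S)<\infty$ \cite[Chapter 2]{HKM}.

For disjoint compact subsets $E,F$ of a bounded open set $G$, put
\[
\cp_p(E,F;G)=\inf\int_G|\nabla w|^p .
\]
The infimum is over the \emph{admissible} functions, namely the locally
Lipschitz $w\in W^{1,p}(G)$ with $w=0$ on $E$ and $w=1$ on $F$.

\section{Some auxiliary results}\label{aux}

For $U\subseteq\Om$ open, let $\ds(U)$ be the set of bounded functions in
$Y\cap C^\infty(\Om\setminus K)$ which vanish outside a compact subset of $U$.
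We extend them by zero to $\R^N\setminus K$.

\begin{lemma}\label{local}
Let $S\supseteq K\cap\partial\Om$ be $p$-null. If every point of
$(K\cap\Om)\setminus S$ has an open neighbourhood $U\subseteq\Om$ with
$\ds(U)\subseteq Y''$, then $Y\subseteq Y''$.
\end{lemma}

\begin{proof}
By the Meyers--Serrin theorem and truncation, bounded smooth functions are
dense in $Y$. Let $u$ be one of them. Take smooth $\psi_j\to0$ in
$W^{1,p}(\R^N)$ with $0\le\psi_j\le1$ and $\psi_j=1$ near $S$. Then
$(1-\psi_j)u\to u$ in $Y$, so it suffices to treat $v=(1-\psi_j)u$ for fixed
$j$.

The set $H=K\cap\overline\Om\cap\supp(1-\psi_j)$ is a compact subset of
$(K\cap\Om)\setminus S$. Cover it by finitely many of the given neighbourhoods
$U_i$, and take $\varphi_i\in C_c^\infty(U_i)$ with $\sum\varphi_i=1$ near $H$.
Then $\varphi_iv\in\ds(U_i)$. The remainder $(1-\sum\varphi_i)v$ vanishes near
$K$, so it belongs to $Y_n$ for large $n$.
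\end{proof}

The next lemma builds approximating functions from an inequality along curves.

\begin{lemma}\label{recovery}
Assume \eqref{vol}, and let $u\in\ds(U)$ and $0\le g\in L^p(\R^N)$. Suppose
that for every compact $F\subseteq U\setminus K$, every $\eps>0$ and all large
$n$, there is a locally bounded Borel function $g_n\ge0$ on $U\setminus K_n$
such that $\|(g_n-g)^+\|_{L^p(U\setminus K_n)}\le2\eps$ and
\begin{equation}\label{upper}
|u(x)-u(y)|\le\eps+\int_\gamma g_n
\end{equation}
for all rectifiable curves $\gamma\subseteq U\setminus K_n$ with endpoints
$x,y\in F$. Then $u\in Y''$.
\end{lemma}

\begin{proof}
Let $m=\|u\|_\infty$, and choose $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$
and $\eta u=u$. Fix $t,\eps>0$, and put $F=\supp\eta\cap\{d\ge t\}$ and
$\zeta=\min\{1,(d/t-1)^+\}$. For large $n$ and $x\in U\setminus K_n$, define
\[
v_n(x)=\min\Big\{m,\ \inf\Big(u(y)+\int_\gamma g_n\Big)\Big\}.
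\]
The infimum is over $y\in F$ and rectifiable curves
$\gamma\subseteq U\setminus K_n$ from $y$ to $x$, with
$\inf\emptyset=+\infty$.

We have $|v_n|\le m$, and $|v_n(a)-v_n(b)|\le\int_{[a,b]}g_n$ for every segment
$[a,b]\subseteq U\setminus K_n$. Hence $v_n$ is locally Lipschitz and
$|\nabla v_n|\le g_n$ a.e. By \eqref{upper}, $u-\eps\le v_n\le u$ on $F$.

Set $u_n=\zeta u+(1-\zeta)\eta v_n\in Y_n$. In $\Om\setminus(K\cup K_n)$ we
have $u_n-u=(1-\zeta)\eta(v_n-u)$. For large $n$, the difference
$(u_n,\nabla u_n)-(u,\nabla u)$ therefore vanishes a.e.\ outside
$\{0<d<2t\}\cup(K\setminus K_n)$. Its modulus is at most
$C(m+|\nabla u|+g_n)+\eps/t$, where $g_n$ is extended by zero and $C$ depends
only on $\eta$. By \eqref{vol},
\[
\limsup_n\dist(u,Y_n)\le
C\big\|m+|\nabla u|+g\big\|_{L^p(\Om\cap\{0<d<2t\})}
+2C\eps+\frac\eps t|\Om|^{1/p}.
\]
Let first $\eps\to0$ and then $t\to0$.
\end{proof}

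We shall use the following standard chain estimate.

\begin{lemma}\label{chain}
Let $G$ be open, $u\in W^{1,1}_{\rm loc}(G)$, and let $\beta$ be a curve from
$x$ to $y$. Let $\delta\ge0$ be $1$-Lipschitz on $\R^N$, with $\delta(z)>0$ and
$B(z,\delta(z))\subseteq G$ for $z\in\beta$. Put $B_z=B(z,\delta(z)/10)$ and
$T=\bigcup_{z\in\beta}4B_z$. Then
\[
|u_{B_x}-u_{B_y}|\le C(N)\int_T|\nabla u|\,\delta^{1-N}.
\]
\end{lemma}

\begin{proof}
By Vitali's lemma, $\beta$ is covered by finitely many balls $B_{z_i}$,
$z_i\in\beta$, with the balls $\frac13B_{z_i}$ disjoint. On $4B_z$ we have
$\frac35\delta(z)\le\delta\le\frac75\delta(z)$. Hence the balls $4B_{z_i}$ have
overlap at most $C(N)$. Add $B_x$ and $B_y$ to the family. As $\beta$ is
connected, the family contains a chain without repetitions from $B_x$ to $B_y$
in which consecutive balls meet. If $B_z$ meets $B_{z'}$, their radii differ by
a factor at most $11/9$, and $B_{z'}\subseteq4B_z$. The Poincar\'e inequality
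in $4B_z$ gives
$|u_{B_z}-u_{B_{z'}}|\le C\int_{4B_z}|\nabla u|\delta^{1-N}$. Now sum along the
chain.
\end{proof}

We come to the central estimate. A single bypass controls $u(x)-u(y)$ with a
loss of $(\omega(r)/r)^{N-1}$. The loss is concentrated where $d$ is comparable
to $r$, and averaging over many scales removes it.

\begin{proposition}\label{average}
Let $\omega$ be a gauge satisfying \eqref{dini} and let $u\in\ds(\Om)$. There
is $0\le g\in L^p(\R^N)$ with the following property. For every compact
$F\subseteq\R^N\setminus K$ and all $\eps,r_*>0$, there are a nonempty finite
set $\rs\subseteq(0,r_*)$ and a continuous function $\tilde g\ge0$ on $\R^N$
such that $\|(\tilde g-g)^+\|_p\le\eps$ and
\begin{equation}\label{avg}
|u(x)-u(y)|\le\eps+\int_\gamma\tilde g
\end{equation}
for every rectifiable curve $\gamma\subseteq\R^N$ with endpoints $x,y\in F$
which has an $(r,\omega(r))$-bypass around $K$ for each $r\in\rs$.
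\end{proposition}

\begin{proof}
Let $h=|\nabla u|$, extended by zero on $K$. Put
\[
r_k=2^{-k},\quad s_k=\omega(r_k),\quad
\theta_k=\Big(\frac{r_k}{s_k}\Big)^{N-1},\quad
h_k=h\,\Big(\frac{r_k}d\Big)^{N-1}\chi_{\{d\ge r_k/2\}}.
\]
Since $r/\omega(r)\le2r_k/s_k$ for $r_k\le r\le2r_k$, condition \eqref{dini}
gives $\sum\theta_k=\infty$. Summing a geometric series, we get
\begin{equation}\label{geom}
\sum_kh_k\le2^Nh .
\end{equation}
Let $A_k\phi(z)$ be the mean of $\phi$ on $B(z,3s_k)$.

Choose $k_0$ so that $r_{k_0}<r_*$, $2s_{k_0}<\dist(F,K)$, and
$|u(x)-u(z)|\le\eps/2$ whenever $x\in F$ and $|z-x|\le s_{k_0}$. Let
$\rs=\{r_k:k_0\le k\le k_1\}$, with $k_1$ to be chosen. All sums below are over
this range of $k$.

Let $\gamma$ be as in the statement. We may assume $|x-y|>s_{k_0}$, since
otherwise \eqref{avg} is trivial. Apply Lemma \ref{chain} to the
$(r_k,s_k)$-bypass, with $\delta=\min\{d,s_k\}$. On the corresponding set $T$
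we have $d\ge r_k/2$ and $\dist(\cdot,\gamma)<2s_k$. Since
$\delta^{1-N}\le s_k^{1-N}+d^{1-N}$, we obtain
\[
|u(x)-u(y)|-\eps\le Cr_k^{1-N}\int_T(\theta_kh+h_k).
\]
The diameter of $\gamma$ exceeds $s_k$. So for each $z\in T$, the part of
$\gamma$ in $B(z,3s_k)$ has length at least $s_k/2$. By Fubini's theorem,
$\int_T\phi\le Cs_k^{N-1}\int_\gamma A_k\phi$ for every $\phi\ge0$. Thus, with
$C_0=C_0(N)$,
\[
\theta_k\big(|u(x)-u(y)|-\eps\big)\le C_0\int_\gamma A_k(\theta_kh+h_k).
\]
Sum over $k$ and divide by $\Theta=\sum\theta_k$. This gives \eqref{avg} with
\[
\tilde g=\frac{C_0}\Theta\sum A_k(\theta_kh+h_k)
\le C_0\ms h+\frac{C_0}\Theta\sum A_kh_k .
\]

Take $g=C_0\ms h\in L^p$. For $0\le\psi\in L^{p'}(\R^N)$, the symmetry of
$A_k$ and \eqref{geom} give
\[
\int\psi\sum A_kh_k=\sum\int h_kA_k\psi
\le2^N\int h\,\ms\psi\le C(N,p)\|h\|_p\|\psi\|_{p'} .
\]
Hence $\|(\tilde g-g)^+\|_p\le C\|h\|_p/\Theta$, which is at most $\eps$ if
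$k_1$ is large.
\end{proof}

We end the section by showing how bypasses arise from the topology of the
fracture.

\begin{lemma}\label{borsuk}
Let $H$ be compact and $0<r\le s$. Let $\gamma\subseteq\R^N\setminus H$ be a
curve whose endpoints $x,y$ have distance at least $3s$ from $H$. Put
\[
P=\{z:\dist(z,H)\le r,\ \dist(z,\gamma)\le3s\}.
\]
If there is a continuous map $R:P\to H$ with $|R(z)-z|\le s$, then $\gamma$ has
an $(r,3s)$-bypass around $H$.
\end{lemma}

\begin{proof}
We use Borsuk's criterion \cite[Chapter VI]{HW}: two points $x,y$ outside a
compact set $A$ lie in the same component of $\R^N\setminus A$ if and only if
the maps $b_x,b_y:A\to\mathbb S^{N-1}$ are homotopic, where
$b_a(z)=(z-a)/|z-a|$.

Let $A=P\cup\{\dist(\cdot,\gamma)=3s\}$. Define a continuous map $\Psi$ on $A$
by
\[
\Psi(z)=z+\min\{1,\,3-\dist(z,\gamma)/s\}\,(R(z)-z)\quad\text{on }P,
\]
and $\Psi(z)=z$ elsewhere. If $\dist(z,\gamma)\le2s$, then $\Psi(z)\in H$. The
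other points move by at most $s$. So $\Psi(A)$ misses $\gamma$, and moving the
point $a$ along $\gamma$ gives $b_x\circ\Psi\simeq b_y\circ\Psi$.

The points of $A$ have distance at least $2s$ from $x$ and $y$, so the segments
$[z,\Psi(z)]$ avoid both. Hence $b_x\simeq b_x\circ\Psi$ and
$b_y\simeq b_y\circ\Psi$. It follows that a curve in $\R^N\setminus A$ joins
$x$ to $y$. This curve stays in $\{\dist(\cdot,\gamma)<3s\}$ and avoids $P$, so
it is the required bypass.
\end{proof}

\begin{proposition}\label{classes}
Let $B$ be a ball.
\begin{itemize}
\item[(a)] Suppose that for each small $r$ and all large $n$ there is a
continuous map $R:B\cap\{d_n\le r\}\to K_n$ with $|R(z)-z|\le\omega(r)$. Then
$(K_n)$ satisfies the $3\omega$-condition in $\frac12B$.
\item[(b)] Suppose that for large $n$ there are closed convex sets $X_n$ and
maps $\Phi_n:B\to\R^N$ with $\Phi_n(B\cap K_n)=\Phi_n(B)\cap X_n$ and
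\[
L_1|z-z'|\le|\Phi_n(z)-\Phi_n(z')|\le L_2|z-z'|,
\]
where $L_1,L_2>0$ are fixed. Then $(K_n)$ satisfies the $\omega$-condition in
$\frac14B$ with a linear gauge.
\item[(c)] Suppose that there are $t_0>0$ and $\Lambda\ge1$ such that
$K_n\cap B(x,t)$ is contractible in $K_n\cap B(x,\Lambda t)$ for all $n$,
$x\in K_n$ and $0<t<t_0$. Then $(K_n)$ satisfies the $\omega$-condition in
$\frac12B$ with a linear gauge.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{borsuk} with $H=K_n$ and $s=\omega(r)$, for $r$ so small
that $3\omega(r)$ is less than $\dist(F,K)$ and than the radius of $\frac12B$.

For (b), let $P_n$ be the nearest point projection onto $X_n$. If
$z\in\frac12B$ and $d_n(z)\le r$ with $r$ small, then
$|P_n\Phi_n(z)-\Phi_n(z)|\le L_2r$. By invariance of domain, $\Phi_n(B)$
contains a ball about $\Phi_n(z)$ of radius independent of $n$ and $z$. So
$R=\Phi_n^{-1}P_n\Phi_n$ is defined at $z$, takes values in $K_n$, and moves
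$z$ by at most $L_2r/L_1$. Apply (a) in $\frac12B$.

For (c), cover $\{d_n\le r\}$ by the cubes of a grid of side $r$ which meet it.
Send each vertex to a nearest point of $K_n$, and extend over the faces by
induction on their dimension. If the boundary of a face is mapped into
$K_n\cap B(x,Cr)$ with $x\in K_n$, then the map extends to the face with values
in $K_n\cap B(x,\Lambda Cr)$. After $N$ steps we obtain $R$ with
$|R(z)-z|\le C(N,\Lambda)r$, and (a) applies.
\end{proof}

\section{The main result}\label{main}

Throughout, $N\ge2$, $1<p<\infty$, $\Om$ is bounded and open, and $K_n\to K$ in
the Hausdorff metric.

\begin{theorem}\label{thmain}
Let $\omega$ be a gauge.
\begin{itemize}
\item[(a)] Assume \eqref{dini}. Let $S\supseteq K\cap\partial\Om$ be $p$-null,
and suppose that $(K_n)$ satisfies the $\omega$-condition in a neighbourhood of
each point of $(K\cap\Om)\setminus S$. Then $W^{1,p}(\Om\setminus K_n)$
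converges to $W^{1,p}(\Om\setminus K)$ in the sense of Mosco if and only if
\eqref{vol} holds. The gauge may vary with the neighbourhood.
\item[(b)] If \eqref{dini} fails, there are a cube $\Om$ and compact sets
$K_n\to K$ in $\Om$, all of measure zero, such that both $(K_n)$ and $K$
satisfy the $\omega$-condition in $\R^N$, and Mosco convergence to
$W^{1,p}(\Om\setminus K)$ fails for every $p\in(1,\infty)$.
\end{itemize}
\end{theorem}

Part (b) is Example 1 of Section \ref{examples}.

\begin{proof}[Proof of part {\rm(a)}]
By \eqref{weak} and Lemma \ref{local}, it suffices to assume \eqref{vol} and to
prove $\ds(U)\subseteq Y''$ whenever the $\omega$-condition holds in
$U\subseteq\Om$. Let $u\in\ds(U)$. The gauge $\tilde\omega(r)=\omega(2r)$
satisfies \eqref{dini}. Let $g$ be given by Proposition \ref{average} for $u$
and $\tilde\omega$. Given a compact $F\subseteq U\setminus K$ and $\eps>0$,
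take the corresponding $\rs$ and $\tilde g$, with $r_*=r_F/2$.

The set $\rs$ is finite. So for large $n$ we have
$\|d_n-d\|_\infty\le\min\rs$, and each curve in $U\setminus K_n$ with endpoints
in $F$ has a $(2r,\omega(2r))$-bypass around $K_n$ for every $r\in\rs$. This is
also an $(r,\tilde\omega(r))$-bypass around $K$. Therefore \eqref{upper} holds
with $g_n=\tilde g$, and Lemma \ref{recovery} gives $u\in Y''$.
\end{proof}

\begin{corollary}\label{cor}
Let $K\cap\partial\Om$ be $p$-null. Mosco convergence holds, and the problems
\eqref{pb} are stable, in each of the following cases.
\begin{itemize}
\item[(a)] The sets $K_n$ satisfy the contractibility assumption of Proposition
\ref{classes}{\rm(c)}, and \eqref{vol} holds.
\item[(b)] Each point of $K$ outside a $p$-null set is the centre of a ball as
in Proposition \ref{classes}{\rm(b)}, and \eqref{vol} holds.
\item[(c)] $N\ge3$, $p\le2$, and $(K_n)$ satisfies the $C$-condition of
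\cite{G}.
\end{itemize}
\end{corollary}

\begin{proof}
Cases (a) and (b) follow from Theorem \ref{thmain} and Proposition
\ref{classes}. In case (c) we have $|K|=0$, so \eqref{vol} holds, and it
suffices to argue along subsequences. Lemmas 4.3 and 4.4 and the proof of
Proposition 3.3 in \cite{G} give a subsequence and a compact set $S$ with
$\hs^{N-2}(S)<\infty$ having the following property. Near each
$x\in K\setminus S$ there are uniformly bi-Lipschitz charts $\Phi_n$,
converging uniformly to some $\Phi$, which map $K_n$ into a hyperplane $\pi$,
and for large $n$ the images of $K_n$ contain a fixed neighbourhood of
$\Phi(x)$ in $\pi$. So on a small ball $B$ about $x$ we have
$\Phi_n(B\cap K_n)=\Phi_n(B)\cap\pi$. As $p\le2$, the set $S$ is $p$-null, and
we are in case (b).
\end{proof}

\begin{remark}\label{boundary}
Case (c) is the theorem of \cite{G}. Its statement there does not mention
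$\partial\Om$, but its proof treats the charts as lying in $\Om$, and Example 3
shows that some proviso is needed. Fractures running along $\partial\Om$, and
varying outer boundaries, still fit our setting. One adds
$\overline B\setminus\Om$ to $K_n$ and $K$, for a large ball $B$, and checks
the hypotheses in $2B$.
\end{remark}

We now drop all assumptions on the approximating sets. What remains is that
they must asymptotically insulate from each other any two regions that $K$
separates locally.

\begin{theorem}\label{thlimit}
Let $\omega$ satisfy \eqref{dini}, and let $S\supseteq K\cap\partial\Om$ be
$p$-null. Suppose that $K$ satisfies the $\omega$-condition in a neighbourhood
of each point of $(K\cap\Om)\setminus S$. Then $Y_n\to Y$ in the sense of Mosco
if and only if \eqref{vol} holds and
\begin{equation}\label{leak}
\cp_p(E,F;V\setminus K_n)\to0
\end{equation}
for all open sets $V\Subset W\subseteq\Om$ and all closed balls
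$E,F\subseteq V$ lying in different components of $W\setminus K$.
\end{theorem}

\begin{proof}
We begin with an observation. Let $w\in Y\cap Y''$ be locally Lipschitz and let
$H\subseteq\Om\setminus K$ be compact. Then
\begin{equation}\label{glue}
w=\lim w_n\ \text{ for some locally Lipschitz }w_n\in Y_n
\text{ with }w_n=w\text{ on }H .
\end{equation}
To see this, take smooth $v_n\in Y_n$ tending to $w$, and set
$w_n=\zeta w+(1-\zeta)v_n$, where $\zeta\in C^\infty_c(\Om\setminus K)$ equals
$1$ on $H$.

Assume Mosco convergence. Then \eqref{vol} holds by \eqref{weak}. Let $G$ be
the component of $W\setminus K$ containing $F$, and let
$\eta\in C_c^\infty(W)$ equal $1$ on $V$. The gradient of $w=\eta\chi_G\in Y$
vanishes in $V$. So \eqref{glue}, with $H=E\cup F$, gives \eqref{leak}.

Conversely, assume \eqref{vol} and \eqref{leak}. Let $K$ satisfy the
$\omega$-condition in $U_0\subseteq\Om$, let $U\Subset U_0$, and let
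$u\in\ds(U)$. By Lemma \ref{local}, it suffices to verify the hypothesis of
Lemma \ref{recovery}. Apply Proposition \ref{average} with the gauge $2\omega$.
It gives $g$ and, for a compact $F\subseteq U\setminus K$, $\eps>0$ and
$r_*=r_F$, it gives $\rs$ and $\tilde g$. Fix
\[
0<\sigma<\min\{\min\rs,\ \dist(U,\partial U_0),\ \dist(F,K)\}.
\]
Cover $\overline U$ by finitely many balls $B_i$ of radius $\sigma/4$ centred
in $\overline U$. For a set $I$ of indices, put
\[
O_I=\bigcup_{i\in I}B_i,\qquad V_I=\bigcup_{i\in I}2B_i,\qquad
W_I=\bigcup_{i\in I}3B_i\subseteq U_0 .
\]

Call $\tau=(I,a,b)$, with $a,b\in I$, \emph{blocked} if $\overline B_a$ and
$\overline B_b$ lie in different components of $W_I\setminus K$. For each of
the finitely many blocked triples, \eqref{leak} gives functions $w_n^\tau$,
admissible for $(\overline B_a,\overline B_b;V_I\setminus K_n)$, whose
gradients tend to $0$ in $L^p$. Write
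$\Lip w(z)=\limsup_{z'\to z}|w(z')-w(z)|/|z'-z|$; for locally Lipschitz $w$
this equals $|\nabla w|$ a.e. The function
\[
g_n=\tilde g+2\|u\|_\infty\sum_{\tau\text{ blocked}}\chi_{O_I}\Lip w_n^\tau
\]
is Borel and locally bounded on $U\setminus K_n$. For large $n$ it satisfies
$\|(g_n-g)^+\|_p\le2\eps$.

Let $\gamma\subseteq U\setminus K_n$ be rectifiable, with endpoints
$x\in F\cap B_a$ and $y\in F\cap B_b$. Let $I$ index the balls which meet
$\gamma$. If $(I,a,b)$ is blocked, then $\int_\gamma g_n\ge2\|u\|_\infty$, and
\eqref{upper} holds. Otherwise a curve $\gamma'\subseteq W_I\setminus K$ joins
$x$ to $y$, and it lies within distance $\sigma$ of $\gamma$. For $r\in\rs$, an
$(r,\omega(r))$-bypass of $\gamma'$ around $K$ is then an
$(r,2\omega(r))$-bypass of $\gamma$. So \eqref{upper} follows from \eqref{avg}.
\end{proof}

\begin{remark}
For $N=2$, every connected compact set $K$ satisfies the $\omega$-condition
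with $\omega(r)=3r$. Indeed, let $\gamma\subseteq\R^2\setminus K$ join
$x,y\in F$. If $r$ is small in terms of $F$, the set $A=\{d\le r\}$ does not
separate $x$ from $y$. Let $O=\{\dist(\cdot,\gamma)\ge3r\}\cup\{\infty\}$, and
let $A'$ be the union of $K$, $O$, and the closed discs of radius $r$ centred
on $K$ which meet $O$. Then $A'$ misses $\gamma$. The set $A\cap A'$ is the
union of $K$ and these discs, so it is connected. By Janiszewski's theorem,
$A\cup A'$ does not separate $x$ from $y$, which gives the bypass. Thus Theorem
\ref{thlimit} applies, for every $p$, to every planar $K\subseteq\Om$ with
finitely many components.
\end{remark}

Finally, we drop the assumptions on $K$ as well.

\begin{theorem}\label{thgeneral}
For arbitrary compact sets $K_n\to K$, we have $Y_n\to Y$ in the sense of Mosco
if and only if \eqref{vol} holds and
\begin{equation}\label{capcond}
\limsup_n\,\cp_p(E,F;\Om\setminus K_n)\le\cp_p(E,F;\Om\setminus K)
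\end{equation}
for all disjoint compact sets $E,F\subseteq\Om\setminus K$.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{weak} and \eqref{glue}. Assume now \eqref{vol}
and \eqref{capcond}.

Fix $E,F$ and let $c=\cp_p(E,F;\Om\setminus K)$. Take admissible $w_n\in Y_n$
with $0\le w_n\le1$ and $\limsup\|\nabla w_n\|_p^p\le c$. Along a subsequence,
$w_n$ converges weakly to some $w\in Y$. Let $v_n\in Y$ be smooth and tend to
$w$, and let $\zeta\in C_c^\infty(\Om\setminus K)$ equal $1$ on $E\cup F$. For
large $n$ the functions $\zeta w_n+(1-\zeta)v_n$ are admissible in
$\Om\setminus K$, and they converge weakly to $w$. The admissible functions
form a convex set, so $w$ lies in its strong closure. Hence
$\|\nabla w\|_p^p\ge c$, and uniform convexity gives $\nabla w_n\to\nabla w$
strongly. Also $w_n\to w$ in $L^p(\Om)$, by local compactness, the uniform
bound and \eqref{vol}. We have thus found, along a subsequence,
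\begin{equation}\label{pot}
\begin{gathered}
w\in Y\cap Y'',\qquad 0\le w\le1,\qquad\|\nabla w\|_p^p=c,\\
w=0\text{ a.e.\ on }E,\qquad w=1\text{ a.e.\ on }F.
\end{gathered}
\end{equation}

The smooth functions $u\in Y$ with $0\le u\le1$ span a dense subspace of $Y$.
Fix one of them. It suffices to show that every subsequence has a further
subsequence for which $u\in Y''$. Let $(H_l)$ be an exhaustion of
$\Om\setminus K$ by compact sets. For $1\le j\le m$, put
\[
E_{jm}=\{u\le\tfrac{j-1}m\},\qquad F_{jm}=\{u\ge\tfrac jm\},\qquad
P_{jm}=\{\tfrac{j-1}m<u<\tfrac jm\}.
\]
Testing with $\min\{1,(mu-j+1)^+\}$, we get
\[
\cp_p(E_{jm}\cap H_l,F_{jm}\cap H_l;\Om\setminus K)
\le m^p\int_{P_{jm}}|\nabla u|^p .
\]
By a diagonal argument, \eqref{pot} holds for all these pairs along a single
subsequence.

Taking a weak cluster point as $l\to\infty$, we obtain $w_{jm}\in Y\cap Y''$
with values in $[0,1]$, equal to $0$ a.e.\ on $E_{jm}$ and to $1$ a.e.\ on
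$F_{jm}$, and with
$\|\nabla w_{jm}\|_p^p\le m^p\int_{P_{jm}}|\nabla u|^p$. Its gradient vanishes
a.e.\ outside $P_{jm}$, and these sets are disjoint for fixed $m$. So
$u_m=\frac1m\sum_jw_{jm}\in Y''$ satisfies $|u_m-u|\le1/m$ and
$\|\nabla u_m\|_p\le\|\nabla u\|_p$. Therefore $u_m\to u$ weakly in $Y$, and
$u\in Y''$.
\end{proof}

\section{Non-stability examples}\label{examples}

The three examples show that none of the following can be omitted from Theorem
\ref{thmain}(a): condition \eqref{dini}, the vanishing capacity of $S$, and the
inclusion $K\cap\partial\Om\subseteq S$.

\medskip\noindent
EXAMPLE 1. We prove Theorem \ref{thmain}(b). Suppose that the integral in
\eqref{dini} is finite, and let $\Om=(-1,2)^N$. We construct removable sets
$K_n$ whose limit has measure zero and is not removable.

\smallskip\noindent{\it Step 1: a sponge of positive measure.}
Put $\ell_k=3^{-k}$, $r_k=\omega^{-1}(18\sqrt N\ell_k)$ and $w_k=8Nr_k$. By
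Fubini's theorem,
\[
\int_0^{\omega(1)}\frac{\omega^{-1}(s)^{N-1}}{s^N}\,ds
=(N-1)\int_0^1r^{N-2}\int_{\omega(r)}^{\omega(1)}\frac{ds}{s^N}\,dr
\le\int_0^1\frac{r^{N-2}}{\omega(r)^{N-1}}\,dr<\infty .
\]
So there is $k_0\ge1$ with $\sum_{k\ge k_0}N(2w_k/\ell_k)^{N-1}<1$. In
particular $w_k<\ell_k$ for $k\ge k_0$. From now on all levels are at least
$k_0$.

A \emph{face of level $k$} is a closed face, of any dimension $0,\dots,N$, of a
cube of the grid $\ell_k\Z^N$. Let $\Sigma_k$ be the set of points with at
least two coordinates in $\ell_k\Z$. This is the $(N-2)$-skeleton of the grid.
Let $D_k$ be the set of points with at least $N-1$ coordinates in
$\ell_k(\Z+\frac12)$. This is a union of lines. Both sets increase with $k$,
and $\dist(\Sigma_k,D_k)\ge\ell_k/2$. Hence
\begin{equation}\label{dual}
\dist(\Sigma_j,D_k)\ge\tfrac12\min\{\ell_j,\ell_k\}.
\end{equation}
By the choice of $k_0$, the compact set
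\[
X=\{x\in[0,1]^N:\dist(x,D_k)\ge w_k\text{ for all }k\ge k_0\}
\]
has positive measure.

\smallskip\noindent{\it Step 2: a null subset of $X$ which is not removable.}
Let $\rho=\dist(\cdot,X)$. Choose positive integers $i_j$ with
$i_{j+1}\ge i_j+2$ and $|\{0<\rho\le2^{-i_j}\}|\le2^{-j^2}$. Put
$\phi(t)=2^{\#\{j\,:\,t\le2^{-i_j}\}}$. For every $p<\infty$,
\begin{equation}\label{phi}
\int_{\Om\setminus X}\phi(\rho)^p\le|\Om|+\sum_j2^{jp-j^2}<\infty .
\end{equation}
Let $\mu$ be the law of $\sum_{i\notin\{i_1,i_2,\dots\}}\xi_i2^{-i}$, where the
$\xi_i$, $i\ge1$, are independent and uniform in $\{0,1\}$. It has no atoms,
and its support $\Gamma$ has Lebesgue measure zero. A dyadic interval of length
$2^{-i}$ has mass at most $2^{-i}\phi(2^{-i})$. Thus
$\mu([a,a+b])\le4b\,\phi(b)$ for all $a\in\R$ and $b>0$. Since $|X|>0$,
Fubini's theorem allows us to translate $\mu$ and $\Gamma$ so that
$(\mathcal L^{N-1}\otimes\mu)(X)>0$. Put
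\[
X_0=X\cap\{x_N\in\Gamma\},\qquad h(t)=\mu((-\infty,t]),\qquad
u(x)=\int_0^1h(x_N+\tau\rho(x))\,d\tau .
\]

The function $u$ is bounded and continuous. For $b>0$, both partial derivatives
of $b^{-1}\int_a^{a+b}h$ lie between $0$ and $4\phi(b)$. So $u$ is locally
Lipschitz outside $X$, with $|\nabla u|\le8\phi(\rho)$. It is constant near
each point of $X\setminus X_0$. By \eqref{phi},
$u\in W^{1,p}(\Om\setminus X_0)$ for every $p<\infty$.

On the other hand, $u(x)=h(x_N)$ on $X$. Hence $u(x',\cdot)$ maps the null set
$\{t:(x',t)\in X_0\}$ onto a set of measure at least
$\mu(\{t:(x',t)\in X\})$. This is positive for a set of $x'$ of positive
measure, and for such $x'$ the function $u(x',\cdot)$ is not absolutely
continuous. As $u$ is continuous, $u\notin W^{1,1}(\Om)$.

\smallskip\noindent{\it Step 3: the fractures.}
Let $Z_k$ be the union of the closed cubes of level $k$ which meet $X_0$. These
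sets decrease to $X_0$. Define
\[
K_n=\bigcup_{k=k_0}^n(Z_k\cap\Sigma_k),\qquad K=X_0\cup\bigcup_nK_n .
\]
Then $K$ is a compact subset of $\Om$, $|K|=0$, and
$K_n\subseteq K\subseteq K_n\cup Z_n$. The vertices of the cubes of $Z_n$ lie
in $K_n$, so $K_n\to K$.

Since $\hs^{N-1}(K_n)=0$, almost every line parallel to an axis misses $K_n$.
Thus $Y_n=W^{1,p}(\Om)$ for all $n$. By Step 2, $u\in Y\setminus Y''$ for every
$p$.

\smallskip\noindent{\it Step 4: the $\omega$-condition.}
We claim that
\begin{equation}\label{away}
\dist(K,D_k)\ge\frac{w_k}{4\sqrt N}=2\sqrt N\,r_k .
\end{equation}
For points of $X_0$ this is clear. Let $z\in Z_j\cap\Sigma_j$. If
$\sqrt N\ell_j\le w_k/2$, then $z$ is within $w_k/2$ of $X_0$, so
$\dist(z,D_k)\ge w_k/2$. Otherwise the bound follows from \eqref{dual}.

We need two maps. First, project each cube of level $k$ radially from its
centre onto its boundary, and then do the same in each $(N-1)$-dimensional
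face. The composition is a continuous map
$\pi_k:\R^N\setminus D_k\to\Sigma_k$ which keeps every point in each face
containing it.

Second, for $0<r\le\ell_k/4$, consider the continuous function on $\R$ which
equals $a$ on $[a-r,a+r]$ for each $a\in\ell_k\Z$, and is affine in between.
Let $q_{k,r}$ apply it to each coordinate. Then $q_{k,r}$ moves points by at
most $\sqrt Nr$, and it maps the closed $r$-neighbourhood of each face of level
$k$ into that face.

Let $r_{k+1}<r\le r_k$ and $d(z)\le r$. The set $K_k\cup Z_k$ is a union of
faces of level $k$ and contains $K$, so it contains $q_{k,r}(z)$. Moreover
$d(q_{k,r}(z))<2\sqrt Nr_k$, so $q_{k,r}(z)\notin D_k$ by \eqref{away}. Hence
$R=\pi_k\circ q_{k,r}$ maps $\{d\le r\}$ continuously into
$(K_k\cup Z_k)\cap\Sigma_k=K_k$, and
\[
|R(z)-z|\le2\sqrt N\ell_k=\tfrac13\omega(r_{k+1})\le\tfrac13\omega(r).
\]
Apply Lemma \ref{borsuk} with $s=\omega(r)/3\ge r$, and with $H=K$ or $H=K_n$,
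$n\ge k$. It shows that $K$ and $(K_n)$ satisfy the $\omega$-condition in
$\R^N$. For $n<k$ one can use $R=q_{n,r}$, so the condition is even uniform in
$n$. This completes the proof of Theorem \ref{thmain}.

This sequence also satisfies \eqref{leak}. Indeed, fix a small $r$ and let $n$
be large. If a curve in $V\setminus K_n$ joined $E$ to $F$, its
$(r,\omega(r))$-bypass would join them in $W\setminus K$. So no such curve
exists, and the capacity in \eqref{leak} is zero. Thus \eqref{dini} is optimal
in Theorem \ref{thlimit} too.

\medskip\noindent
EXAMPLE 2. This extends the first example of \cite{G}. Let $\pi=\{x_N=0\}$,
$\Om=B(0,2)$ and $K=\pi\cap\overline B(0,1)$. Let $S\subseteq\pi\cap B(0,1)$ be
nonempty, compact and nowhere dense in $\pi$. The sets
$K_n=\{x\in K:\dist(x,S)\ge1/n\}$ converge to $K$. By Proposition
\ref{classes}(b), they satisfy the $\omega$-condition with a linear gauge near
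each point of $K\setminus S$. We show that Mosco convergence holds only if $S$
is $p$-null.

Let $\eta\in C_c^\infty(B(0,1))$ be even in $x_N$ and equal to $1$ near $S$.
Suppose that $u_n\in Y_n$ converge to $\eta\chi_{\{x_N>0\}}\in Y$. We may take
them smooth. The functions
\[
v_n(x)=u_n(x',|x_N|)-u_n(x',-|x_N|)
\]
converge to $\eta$ in $W^{1,p}(\Om)$. They are continuous near $S$ and vanish
on $S$. So $2\eta(\eta-v_n)$ is at least $1$ near $S$ and tends to $0$ in
$W^{1,p}(\R^N)$. Hence $S$ is $p$-null.

\medskip\noindent
EXAMPLE 3. Let $N=3$ and $p=2$. Let $J\subseteq\R^2$ be the von Koch snowflake
curve, $D$ an open disc containing it, and $D_1,D_2$ the components of
$D\setminus J$. Put
\[
\Om=\big(D\times(-1,1)\big)\setminus\big(J\times[0,1)\big),\qquad
K_n=\overline D\times\{-2/n\},\qquad K=\overline D\times\{0\}.
\]
The flat discs $K_n$ satisfy \eqref{vol}, the $\omega$-condition with a linear
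gauge, and the $C$-condition of \cite{G}. We claim that
$u=\chi_{D_1\times(0,1)}\in Y$ is not in $Y''$. Suppose, on the contrary, that
$u_n\in Y_n$ converge to $u$. Then $\nabla u_n\to0$ in $L^2$.

Both $D_1$ and $D_2$ are John domains. So there is $L\ge1$ such that each
$a\in J$ is the initial point of $L$-Lipschitz curves
$c_i:[0,\frac12]\to\overline D_i$, $i=1,2$, with
$\dist(c_i(\tau),\partial D_i)\ge\tau/L$. For large $n$, form a curve $\beta$
from the two arcs $(c_i(\tau),\tau)$, $1/n\le\tau\le1/2$, the vertical segments
from their lower ends down to height $-1/n$, and the horizontal segment joining
these.

Lemma \ref{chain} applies to $\beta$ in $\Om\setminus K_n$, with
$\delta(z)=|z-(a,0)|/(L^2+L)$. The two end balls lie in $D_1\times(0,1)$ and
$D_2\times(0,1)$, and their radii are bounded below. Therefore, for large $n$
and all $a\in J$,
\[
\frac12\le C\int_\Om\frac{|\nabla u_n(z)|}{|z-(a,0)|^2}\,dz .
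\]
The Hausdorff dimension of $J$ exceeds $1$. By Frostman's lemma, $J$ carries a
probability measure $\lambda$ with
$I=\iint|a-a'|^{-1}d\lambda(a)\,d\lambda(a')<\infty$. By the Riesz composition
formula, the function $z\mapsto\int|z-(a,0)|^{-2}d\lambda(a)$ has norm
$C\sqrt I$ in $L^2(\R^3)$. Integrating the last inequality against $\lambda$
gives $\frac12\le C\sqrt I\,\|\nabla u_n\|_2\to0$, a contradiction.

\end{document}
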